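\documentclass[12pt]{article}

\usepackage{amsmath, amsthm, amsfonts, amssymb}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[a4paper, margin=2.7cm]{geometry}
\usepackage[colorlinks, linkcolor=blue, citecolor=blue]{hyperref}

\def\R{\mathbb{R}}
\def\T{\mathbb{T}}
\def\d{\,\mathrm{d}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prp}[thm]{Proposition}
\newtheorem{hyp}{Hypothesis}[section]
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\title{Stability of equilibria of quadratic reaction-diffusion systems:
  the exact range of dimensions and exponents}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
  We show that the detailed balance equilibria of all quadratic
  reaction-diffusion systems in dimension $d$ are exponentially stable
  in $L^p$ if and only if $p \geq d/2$ or $p=1$. In particular, the
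  restriction $d \leq 4$ in the $L^2$ stability theorem of C\'aceres
  and Ca\~nizo, whose necessity they left open, cannot be removed. The
  positive part follows from a pointwise heat kernel bound for the
  distance to equilibrium. It allows data of any size in the critical
  space $L^{d/2}$, and needs smallness only in $L^1$. For $1<p<d/2$ we
  give a reversible system of five species for which arbitrarily small
  smooth perturbations become arbitrarily large in $L^p$, and for
  which generic $L^p$ data have no solution that stays bounded in
  $L^p$.
\end{abstract}

\tableofcontents

\section{Introduction}
\label{sec:intro}

Consider chemical species $A_1,\dots,A_I$ which diffuse in a bounded
region $\Omega \subseteq \R^d$ and take part in the reactions
\begin{equation*}
  \alpha_1^r A_1 + \dots + \alpha_I^r A_I
  \ \overset{k_r}{\longrightarrow}\
  \beta_1^r A_1 + \dots + \beta_I^r A_I,
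  \qquad r = 1,\dots,R.
\end{equation*}
(A reversible reaction is listed twice, once in each direction.) With
mass action kinetics and an impermeable boundary, the concentrations
$a = (a_1,\dots,a_I)$ solve
\begin{equation}
  \label{eq:rd}
  \left.
  \begin{aligned}
    &\partial_t a_i = d_i \Delta a_i + f_i(a), \quad && t>0,\ x \in \Omega,
    \\
    &\partial_n a_i = 0, && t>0,\ x \in \partial\Omega,
  \end{aligned}
  \ \right\}
  \qquad
  f(a) := \sum_{r=1}^R k_r a^{\alpha^r} (\beta^r - \alpha^r),
\end{equation}
where $a^\alpha := \prod_i a_i^{\alpha_i}$. We are concerned with
\emph{quadratic} systems, in which at most two molecules appear on
either side of a reaction. The best known example is the four-species
model $A_1 + A_3 \rightleftharpoons A_2 + A_4$.

C\'aceres and Ca\~nizo \cite{CC} proved that a detailed balance
equilibrium $a_\infty$ of such a system is stable in the following
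sense. If $d \leq 4$, $2 \leq p < \infty$, and the initial condition
$a_0 \in L^p$ has the same invariants as $a_\infty$ and is close to it
in $L^2$, then
\begin{equation}
  \label{eq:CC}
  \|a(t) - a_\infty\|_p \leq K e^{-\lambda t}
  \qquad \text{for all $t \geq 0$,}
\end{equation}
with constants which depend on $a_0$ through $\|a_0\|_p$. They deduced
that bounded data give classical solutions, and left open whether the
condition $d \leq 4$ is essential. The related results that we know of
are the following:

\begin{enumerate}
\item Tang \cite{Tang} extended the theorem to complex balanced
  systems and to reactions of order up to $1+4/d$, still for
  $d \leq 4$. Every dimension and order is allowed if closeness is
  measured in $L^\infty$ \cite{CMT}.

\item Regularity for bounded data is now understood in all dimensions,
  by the work of Caputo, Goudon and Vasseur \cite{CGV}, Souplet
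  \cite{Souplet}, and Fellner, Morgan and Tang \cite{FMT, FMT2}, which
  goes back in part to Kanel \cite{Kanel}; see also \cite{BDD2}. For
  the four-species model, convergence in $L^\infty$ is exponential
  \cite{FMT}. The constants in these results depend on
  $\|a_0\|_\infty$.

\item Weak solutions exist for unbounded data \cite{DFPV, LP}. In the
  absence of boundary equilibria, entropy methods give exponential
  convergence in $L^1$ \cite{FT}.
\end{enumerate}

None of these results decides whether \eqref{eq:CC} holds for $p=2$
and $d \geq 5$. Scaling singles out the exponent $p = d/2$, as it does
for the scalar equation $\partial_t u = \Delta u + u^2$
\cite{Weissler}. However, that equation blows up, while bounded
solutions of \eqref{eq:rd} do not. Moreover, if all the $d_i$ are
equal then \eqref{eq:CC} is true for every $p$ and $d$ (Remark
\ref{rem:equal}). Scaling alone therefore gives no answer.

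In this paper we find the exact range of validity of \eqref{eq:CC}: it
holds for all quadratic systems with detailed balance precisely when
$d \leq 2p$. In this range we prove a stronger estimate. It is linear
in $a_0 - a_\infty$, it includes large data at the endpoint $p = d/2$,
and it only requires closeness in $L^1$. Outside this range we show
that \eqref{eq:CC} fails for an explicit system, which can be chosen
to conserve mass. Thus \emph{the condition $d \leq 4$ is essential for
stability in $L^2$}, although it is not needed for regularity.

The positive result rests on an inequality for the heat potential of
$|a-a_\infty|$. Integrating the mass balance in order to obtain a
bounded potential is the idea behind \cite{Kanel, Souplet, FMT}, and
H\"older estimates for such potentials appear in \cite{FMT, BDD1}. We
obtain a pointwise version by a hole-filling argument in the spirit of
\cite{Widman}, and then absorb the nonlinearity as one does a Kato
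class potential \cite{AS}. For the negative result, the closest
precedent is the work of Pierre and Schmitt \cite{PS, PS2} on
self-similar concentration caused by unequal diffusion rates. Their
nonlinearities are built to fit a given singular solution, whereas
ours are quadratic and of mass action type. We also use the
segregation produced by a fast irreversible reaction \cite{Evans}. The
notion of norm inflation, and its generic form, are borrowed from
dispersive equations \cite{CCT, ST}.

Section \ref{sec:prelim} contains the assumptions and the precise
statements. Section \ref{sec:linear} recalls the spectral gap of the
linearised system, and Section \ref{sec:L1} gives estimates in $L^1$.
In Section \ref{sec:regularity} these are turned into pointwise bounds
and the stability theorem is proved. Section \ref{sec:instability}
deals with instability.

\section{Preliminaries and main results}
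\label{sec:prelim}

\paragraph{Notation.}
For $v \in \R^I$ we set $|v| := \sum_i |v_i|$. For a function $v$ on
$\Omega$, $\|v\|_p$ is the norm of $|v|$ in $L^p(\Omega)$ and
$\bar v := \int_\Omega v$. On $\Omega$, the symbol $\Delta$ stands for
the Neumann Laplacian. We write
\begin{equation*}
  h := a - a_\infty, \qquad
  \underline d := \min_i d_i, \qquad
  D := 2 \max_i d_i, \qquad
  p_* := \max\{1, d/2\}.
\end{equation*}
Unless otherwise stated, constants $C, C_0, C_1,\dots$ depend only on
$\Omega$, the coefficients of \eqref{eq:rd} and $a_\infty$.

\paragraph{Main assumptions.}

\begin{hyp}
  \label{hyp:domain}
  The set $\Omega \subseteq \R^d$ is a bounded connected Lipschitz
  domain, normalised by $|\Omega| = 1$. All $d_i$ and $k_r$ are
  positive.
\end{hyp}

\begin{hyp}
  \label{hyp:quadratic}
  The vectors $\alpha^r,\beta^r$ have nonnegative integer entries, and
  $|\alpha^r|, |\beta^r| \leq 2$.
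\end{hyp}

\begin{hyp}
  \label{hyp:balance}
  The vector $a_\infty \in (0,\infty)^I$ is a complex balanced
  equilibrium: setting $\mu_r := k_r a_\infty^{\alpha^r}$, we have
  \begin{equation}
    \label{eq:balance}
    \sum_{r=1}^R \mu_r \big( \phi(\beta^r) - \phi(\alpha^r) \big) = 0
    \qquad \text{for every $\phi \colon \R^I \to \R$.}
  \end{equation}
\end{hyp}

Linear functions $\phi$ give $f(a_\infty) = 0$. \emph{Detailed
balance} is the special case in which each reaction is paired with its
reverse and both have the same $\mu_r$. Boundary equilibria are
allowed.

\paragraph{Concept of solution.}
A \emph{mild solution} on $[0,T)$ is a function
$a \in \mathcal C([0,T), L^1(\Omega)^I)$ with nonnegative components
such that, for all $t<T$, $f(a)$ is integrable on $(0,t)\times\Omega$
and
\begin{equation*}
  a_i(t) = e^{d_i t \Delta} a_{i,0}
  + \int_0^t e^{d_i(t-s)\Delta} f_i(a(s)) \d s,
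  \qquad i = 1,\dots,I.
\end{equation*}
By the standard local theory, bounded nonnegative data give a bounded
solution for a short time, and it can be continued as long as it stays
bounded. Bounded solutions are smooth inside $\Omega$ for $t>0$, and
classical up to the boundary if $\partial\Omega$ is of class
$\mathcal C^{2+\alpha}$.

\paragraph{Conserved quantities.}
Let $S$ be the span of the vectors $\beta^r - \alpha^r$. Every mild
solution satisfies $\bar a(t) - \bar a_0 \in S$. The data with the
same invariants as $a_\infty$ form the closed set
\begin{equation*}
  X_p := \{ a_0 \in L^p(\Omega)^I \mid
  a_{i,0} \geq 0 \text{ for all $i$},\ \bar a_0 - a_\infty \in S \}.
\end{equation*}

\paragraph{Main results.}
The first theorem holds in every dimension.

\begin{thm}
  \label{thm:stable}
  Assume Hypotheses \ref{hyp:domain}--\ref{hyp:balance}. There are
  $K,\kappa,\lambda,\epsilon>0$, depending only on $\Omega$, the
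  system and $a_\infty$, with the following properties. For every
  nonnegative $a_0 \in L^2(\Omega)^I$ there is a global mild solution,
  bounded on $[t_0,T]\times\Omega$ whenever $0<t_0<T<\infty$, such
  that
  \begin{equation}
    \label{eq:pointwise}
    |h(t,x)| \leq K \big( 1 + t \|\omega(t)\|_\infty \big)^\kappa \omega(t,x)
    \quad \text{for $0<t\leq 1$,}
    \qquad \omega(t) := e^{Dt\Delta} |h_0|.
  \end{equation}
  If $a_0$ is bounded, this is the only mild solution. If
  $a_0 \in X_2$ and $\|h_0\|_1 \leq \epsilon$, then
  \begin{align}
    \label{eq:late}
    \|h(t)\|_\infty &\leq K e^{-\lambda t} \|h_0\|_1
    && \text{for $t \geq 1$,}
    \\
    \label{eq:Lp}
    \|h(t)\|_p &\leq K (1+\|h_0\|_{p_*})^\kappa e^{-\lambda t} \|h_0\|_p
    && \text{for $t \geq 0$ and $1 \leq p \leq \infty$.}
  \end{align}
  For $p=1$ the factor $(1+\|h_0\|_{p_*})^\kappa$ can be omitted.
\end{thm}

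The proof is completed at the end of Section \ref{sec:regularity}.
Under detailed balance, $\lambda$ can be taken to be the spectral gap
of the linearised system. For $d \leq 4$ we have $p_* \leq 2$, so
\eqref{eq:Lp} contains \eqref{eq:CC}. For larger $d$ it gives
\eqref{eq:CC} whenever $p \geq d/2$.

For the opposite range, consider the reactions
\begin{equation}
  \label{eq:five}
  A_1 + A_2 \rightleftharpoons A_3,
  \qquad
  A_3 + A_4 \rightleftharpoons A_1 + A_4,
  \qquad
  A_3 + A_5 \rightleftharpoons A_2 + A_5,
\end{equation}
with all six rate constants equal to $1$, and with $d_3 = \delta$ and
$d_i = 1$ for $i \neq 3$. This system is quadratic, and
$a_\infty = (1,\dots,1)$ is a detailed balance equilibrium.

\begin{thm}
  \label{thm:unstable}
  For every $p_0>1$ there is $\delta_0>0$ such that the following
  holds for the system \eqref{eq:five}, whenever
  $0<\delta\leq\delta_0$, $p_0 \leq p < d/2$, and $\Omega$ is as in
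  Hypothesis \ref{hyp:domain}.
  \begin{enumerate}
  \item There are smooth positive data $a_0^n$ with mean $a_\infty$,
    and times $t_n \to 0$, such that the corresponding solutions
    satisfy
    \begin{equation*}
      \|a_0^n - a_\infty\|_p \to 0,
      \qquad
      \|a^n(t_n) - a_\infty\|_p \to \infty.
    \end{equation*}
  \item There is a dense $G_\delta$ subset of $X_p$ such that every
    mild solution with initial condition in this set satisfies
    $\limsup_{t \to 0} \|a(t)\|_p = \infty$.
  \end{enumerate}
\end{thm}

The same is true for a variant of \eqref{eq:five} which conserves mass
(Remark \ref{rem:mass}). Since $|\Omega|=1$, the two theorems
immediately give the following characterisation.

\begin{cor}
  \label{cor:iff}
  Fix $\Omega \subseteq \R^d$ as in Hypothesis \ref{hyp:domain}, and
  $1 \leq p \leq \infty$. The following are equivalent:
  \begin{enumerate}
  \item For every quadratic system with positive diffusion rates, and
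    every detailed balance equilibrium $a_\infty$, there are
    $K,\lambda,\epsilon>0$ such that
    $\|h(t)\|_p \leq K e^{-\lambda t}\|h_0\|_p$ for all $t\geq0$
    whenever $a_0 \in X_\infty$ and $\|h_0\|_p \leq \epsilon$.
  \item Either $p \geq d/2$ or $p=1$.
  \end{enumerate}
\end{cor}

Three comments on the scope of these results are in order:
\begin{enumerate}
\item The instability is confined to an initial layer. Indeed,
  \eqref{eq:pointwise} gives
  \begin{equation*}
    \|h(t)\|_p \leq C \big(1 + t^{1-\frac{d}{2p}} \|h_0\|_p\big)^\kappa \|h_0\|_p
    \qquad \text{for $0<t\leq1$,}
  \end{equation*}
  and afterwards \eqref{eq:late} applies. Theorem \ref{thm:unstable}
  shows that some singular factor is needed here when $1<p<d/2$. We
  have not determined its optimal size.

\item Corollary \ref{cor:iff} is about the whole class of quadratic
  systems. Theorem \ref{thm:stable} applies to the four-species model,
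  but we do not decide whether that particular model is stable in
  $L^p$ for $1<p<d/2$. By Proposition \ref{prp:transfer}, stability
  would imply $L^p$ bounds that are uniform in the speed of the
  reaction.

\item For unbounded data, Theorem \ref{thm:stable} concerns a solution
  obtained by approximation. Theorem \ref{thm:unstable} concerns all
  mild solutions. For $p \geq 2$ these exist by Theorem
  \ref{thm:stable}.
\end{enumerate}

\paragraph{Properties of the heat semigroup.}
The operators $e^{t\Delta}$ are positive contractions on every
$L^p(\Omega)$. We need two further known facts.

\begin{lem}
  \label{lem:heat}
  Assume Hypothesis \ref{hyp:domain} and fix $M \geq 1$. There is
  $C=C(\Omega,M)$ such that for $0<t\leq M$, $1\leq p\leq\infty$ and
  $0 \leq v \in L^p(\Omega)$,
  \begin{align}
    \label{eq:smoothing}
    \|e^{t\Delta} v\|_\infty &\leq C t^{-\frac{d}{2p}} \|v\|_p,
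    \\
    \label{eq:harnack}
    e^{s\Delta} v &\leq C e^{t\Delta} v \qquad \text{for $t/M \leq s \leq t$.}
  \end{align}
\end{lem}

Both follow from the scale-invariant parabolic Harnack inequality,
which holds up to the boundary for the Neumann problem on Lipschitz
domains \cite[Chapter 3]{GSC}. To obtain \eqref{eq:harnack} for
$s<t\leq 2s$, one applies it in a cylinder of radius comparable to
$\sqrt{t-s}$ around the given point. The general case follows by
iteration.

\section{Linearised system and spectral gap}
\label{sec:linear}

Let $L := f'(a_\infty)$, and let
$\langle h,\tilde h\rangle := \sum_i \int_\Omega h_i \tilde h_i/a_{i,\infty}$,
with associated norm $\|\cdot\|_*$. The next lemma is known
\cite{HJ, CC, Tang}; we include its short proof.

\begin{lem}
  \label{lem:gap}
  Assume Hypotheses \ref{hyp:domain} and \ref{hyp:balance}. There is
  $\lambda>0$ such that
  \begin{equation*}
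    \sum_{i=1}^I \frac{d_i}{a_{i,\infty}} \int_\Omega |\nabla h_i|^2
    - \langle h, Lh\rangle \geq \lambda \|h\|_*^2
  \end{equation*}
  for all $h \in H^1(\Omega)^I$ with $\bar h \in S$.
\end{lem}

\begin{proof}
  Put $v_i := h_i/a_{i,\infty}$. Then
  $Lh = \sum_r \mu_r (\alpha^r\cdot v)(\beta^r-\alpha^r)$. Using
  \eqref{eq:balance} with $\phi(\alpha) = (\alpha\cdot v)^2$, and then
  Jensen's inequality,
  \begin{equation*}
    -\langle h,Lh\rangle
    = \frac12 \sum_r \mu_r \int_\Omega \big((\beta^r-\alpha^r)\cdot v\big)^2
    \geq \frac12 \sum_r \mu_r \big((\beta^r-\alpha^r)\cdot \bar v\big)^2 .
  \end{equation*}
  The last expression is a positive definite quadratic form in
  $\bar h \in S$. Indeed, if it vanishes then $\bar v \perp S$, so
  $\bar v\cdot\bar h = 0$ and $\bar h=0$. The gradient term controls
  $\|h-\bar h\|_*^2$ by Poincar\'e's inequality.
\end{proof}

From now on $\lambda$ is the best constant in this lemma.

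\section{Local $L^1$ stability}
\label{sec:L1}

Throughout this section and the next we assume Hypotheses
\ref{hyp:domain}--\ref{hyp:balance}. The quadratic terms turn out to
cause no growth in $L^1$, however large the solution is.

\begin{lem}
  \label{lem:sign}
  Let $a,b \in [0,\infty)^I$, and let $\sigma_i\in[-1,1]$ satisfy
  $\sigma_i(a_i-b_i) = |a_i-b_i|$. Then
  \begin{equation*}
    \sum_{i=1}^I \sigma_i \big(f_i(a)-f_i(b)\big) \leq C (1+|b|)\, |a-b|.
  \end{equation*}
\end{lem}

\begin{proof}
  If $|a-b| \leq 1+|b|$ this follows from $|f'(c)| \leq C(1+|c|)$.
  Suppose that $|a-b| > 1+|b|$. A reaction with two reactants cannot
  increase the number of molecules, and the rate of a reaction which
  consumes $A_i$ contains the factor $a_i$. Hence
  \begin{equation*}
    \sum_i f_i(a) \leq C(1+|a|), \qquad f_i(a) \geq -C a_i (1+|a|).
  \end{equation*}
  The number $1-\sigma_i \in [0,2]$ vanishes unless $a_i \leq b_i$, so
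  \begin{equation*}
    \sum_i \sigma_i f_i(a) = \sum_i f_i(a) - \sum_i (1-\sigma_i) f_i(a)
    \leq C(1+|b|)(1+|a|).
  \end{equation*}
  We conclude since $1+|a| \leq 2|a-b|$ and
  $|f(b)| \leq C(1+|b|)^2 \leq C(1+|b|)|a-b|$.
\end{proof}

This gives a weak-strong stability estimate; compare \cite{Fischer},
where relative entropy is used for this purpose.

\begin{lem}
  \label{lem:L1}
  Let $a,b$ be mild solutions on $[0,T)$, with $|b| \leq M$. Then
  \begin{equation*}
    \|a(t)-b(t)\|_1 \leq e^{C(1+M)t} \|a_0-b_0\|_1
    \qquad \text{for $0\leq t<T$.}
  \end{equation*}
  In particular, $\|h(t)\|_1 \leq e^{Ct}\|h_0\|_1$ for every mild
  solution.
\end{lem}

\begin{proof}
  Kato's inequality for the heat equation with integrable data and
  source gives
  \begin{equation*}
    \|a(t)-b(t)\|_1 \leq \|a_0-b_0\|_1
    + \int_0^t\!\!\int_\Omega \sum_i \sigma_i \big(f_i(a)-f_i(b)\big),
  \end{equation*}
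  with measurable $\sigma_i$ as in Lemma \ref{lem:sign}. Apply that
  lemma and Gronwall's inequality.
\end{proof}

For a bounded solution we can localise this argument. Taking
$b=a_\infty$ in Lemma \ref{lem:sign}, we find $C_0$ such that
\begin{equation}
  \label{eq:z}
  z := e^{-C_0t} \sum_i |h_i|,
  \qquad
  g := e^{-C_0t} \sum_i d_i |h_i|
\end{equation}
satisfy $\partial_t z \leq \Delta g$. Precisely, $z$ and $g$ belong to
$L^2$ in time with values in $H^1(\Omega)$, and
\begin{equation}
  \label{eq:weak}
  \int_\Omega z(t_1)\varphi(t_1) - \int_\Omega z(t_0)\varphi(t_0)
  \leq \int_{t_0}^{t_1}\!\!\int_\Omega
  \big( z\,\partial_t\varphi - \nabla g\cdot\nabla\varphi \big)
\end{equation}
for all $0 \leq \varphi \in H^1((t_0,t_1)\times\Omega)$. Note that
$\underline d\, z \leq g \leq \frac D2 z$.

The choice $\varphi(t) = \int_t^T g$ on $(0,T)$ yields
\begin{equation*}
  \int_0^T\!\!\int_\Omega zg + \frac12 \int_\Omega |\nabla\varphi(0)|^2
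  \leq \int_\Omega z(0)\varphi(0)
  \leq \sqrt T\, \|z(0)\|_2\, \|g\|_{L^2((0,T)\times\Omega)},
\end{equation*}
and hence the duality estimate of \cite{PS}:
\begin{equation}
  \label{eq:duality}
  \|z\|_{L^2((0,T)\times\Omega)} \leq C \sqrt T\, \|z(0)\|_2 .
\end{equation}

\begin{rem}
  \label{rem:equal}
  If all the $d_i$ are equal, then $z$ is a subsolution of a heat
  equation, and so $\|h(t)\|_p \leq e^{C_0t}\|h_0\|_p$ for every $p$.
  Together with \eqref{eq:late} this gives stability in all $L^p$
  spaces. The instability in Theorem \ref{thm:unstable} is thus due to
  unequal diffusion rates.
\end{rem}

\section{Pointwise bounds and stability in $L^p$}
\label{sec:regularity}

Let $a$ be a bounded solution, and let $z,g$ be given by \eqref{eq:z}.
For $0<T\leq t\leq1$ we consider the heat potential of $z$ over the
last $T$ units of time,
\begin{equation*}
  P_t(T) := \int_0^T e^{Ds\Delta} z(t-s) \d s .
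\end{equation*}

\begin{lem}
  \label{lem:potential}
  There are $C_1 \geq 1$ and $\gamma \in (0,1]$ such that, almost
  everywhere in $\Omega$,
  \begin{equation*}
    P_t(T) \leq C_1 (T/t)^\gamma\, t\, \omega(t),
    \qquad 0<T\leq t\leq 1.
  \end{equation*}
\end{lem}

\begin{proof}
  The main step is the inequality
  \begin{equation}
    \label{eq:hole}
    P_t(T) \leq C_1 T e^{DT\Delta} z(t-T).
  \end{equation}
  To prove it we shift time so that $t-T=0$, and define
  \begin{equation*}
    Y(s) := \int_0^s e^{D(s-s')\Delta} (Dz-g)(s') \d s',
    \qquad 0\leq s\leq T.
  \end{equation*}
  Then $Y(T) \geq \frac D2 P_t(T)$. By maximal regularity in $L^2$,
  the functions $\partial_sY$ and $\Delta Y$ are square integrable and
  $\partial_s Y = D\Delta Y + Dz-g$.

  Take $\varphi_0\geq0$ in the domain of $\Delta$, and use
  \eqref{eq:weak} on $(0,s)$ with
  $\varphi(s') = e^{D(s-s')\Delta}\varphi_0$. This gives
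  \begin{equation*}
    \int_\Omega \big(z(s) - e^{Ds\Delta}z(0)\big)\varphi_0
    \leq -\int_0^s\!\!\int_\Omega (Dz-g)\Delta\varphi
    = -\int_\Omega Y(s)\Delta\varphi_0 ,
  \end{equation*}
  that is, $z(s) \leq e^{Ds\Delta}z(0) - \Delta Y(s)$. Therefore
  \begin{equation*}
    \partial_s Y \leq D\Delta Y + (D-\underline d) z
    \leq \underline d\,\Delta Y + D e^{Ds\Delta}z(0).
  \end{equation*}
  Since $Y(0)=0$, Duhamel's formula and \eqref{eq:harnack} show that
  \begin{equation*}
    Y(T) \leq D\int_0^T e^{(\underline d(T-s)+Ds)\Delta} z(0) \d s
    \leq C T e^{DT\Delta}z(0),
  \end{equation*}
  which proves \eqref{eq:hole}.

  Now $e^{DT\Delta}z(t-T)$ is the derivative of $P_t(T)$ with respect
  to $T$. So \eqref{eq:hole} says that, at almost every $x$, the
  function $T\mapsto T^{-\gamma}P_t(T)$ is nondecreasing for
  $\gamma := 1/C_1$. Hence $P_t(T) \leq (T/t)^\gamma P_t(t)$. Finally,
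  $P_t(t) \leq C_1 t\,\omega(t)$ by \eqref{eq:hole} with $T=t$.
\end{proof}

\begin{prp}
  \label{prp:pointwise}
  If $a_0$ is bounded and nonnegative, then the bounded solution is
  global and satisfies \eqref{eq:pointwise} with $\kappa = 1/\gamma$.
\end{prp}

\begin{proof}
  We work on an interval $[0,T_*]$ with $T_*\leq1$ on which $a$ is
  bounded. There $z$ and $|h|$ are comparable, and
  $|f(a)| \leq C(z+z^2)$. Set
  \begin{equation*}
    m(t) := \sup_{t/2\leq s\leq t}\|z(s)\|_\infty,
    \qquad
    B(t) := 1+t\|\omega(t)\|_\infty .
  \end{equation*}
  By \eqref{eq:harnack}, $e^{d_is\Delta} \leq Ce^{Ds\Delta}$ on
  nonnegative functions. Duhamel's formula on $[t-s,t]$ thus gives,
  for $0<s\leq t/2$,
  \begin{equation*}
    z(t) \leq C e^{Ds\Delta}z(t-s) + C(1+m(t))P_t(s).
  \end{equation*}
  Averaging over $s\in(0,T)$, with $T=\theta t$ and
  $0<\theta\leq1/2$, we get $z(t) \leq C(T^{-1}+m(t))P_t(T)$. By Lemma
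  \ref{lem:potential},
  \begin{equation}
    \label{eq:theta}
    z(t,x) \leq C_2\,\theta^\gamma \big(\theta^{-1} + t\,m(t)\big)\,\omega(t,x).
  \end{equation}

  The quantity
  $Q := \sup_{0<t\leq T_*} t\|z(t)\|_\infty B(t)^{-\kappa}$ is finite.
  By \eqref{eq:harnack} we have $B(s)\leq CB(t)$ for
  $t/2\leq s\leq t$, so that $t\,m(t) \leq C_3 Q B(t)^\kappa$. Fix
  $\eta \in (0,1/2]$ with $C_2C_3\eta\leq1/2$, and take
  $\theta = (\eta/B(t))^\kappa$ in \eqref{eq:theta}. Since
  $\theta^\gamma t\|\omega(t)\|_\infty \leq \eta$, we find
  \begin{equation*}
    t\|z(t)\|_\infty \leq C_2\eta\,\big(\eta^{-\kappa} + C_3Q\big) B(t)^\kappa .
  \end{equation*}
  Hence $Q \leq 2C_2\eta^{1-\kappa}$ and
  $t\,m(t)\leq CB(t)^\kappa$. Inserting this in \eqref{eq:theta}, now
  with $\theta=1/2$, proves \eqref{eq:pointwise} on $(0,T_*]$.

  As $\omega \leq \|h_0\|_\infty$, this bounds the solution
  independently of $T_*$. It therefore exists on $[0,1]$ and, by
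  repetition, for all times.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:stable}]
  For bounded data, existence and \eqref{eq:pointwise} are given by
  Proposition \ref{prp:pointwise}, and uniqueness by Lemma
  \ref{lem:L1}. Applying \eqref{eq:pointwise} on $[t,t+1]$ and using
  \eqref{eq:smoothing}, we also have
  \begin{equation}
    \label{eq:restart}
    \|h(t+1)\|_\infty \leq C(1+\|h(t)\|_1)^\kappa \|h(t)\|_1,
    \qquad t\geq0.
  \end{equation}

  \medskip\noindent\textbf{Data in $L^2$.}
  Let $a^n$ be the solution with data $\min\{a_{i,0},n\}$. For large
  $n$ we have $|h_0^n|\leq|h_0|$. By \eqref{eq:pointwise},
  \eqref{eq:restart} and Lemma \ref{lem:L1}, the $a^n$ are uniformly
  bounded on each set $[t_0,T]\times\Omega$ with $t_0>0$. By
  compactness of the heat semigroup, a subsequence converges to some
  $a$ in $\mathcal C([t_0,T],L^2(\Omega)^I)$ for all such $t_0$ and
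  $T$. Moreover, \eqref{eq:duality} gives
  $\int_0^{t_0}\!\int_\Omega|f(a^n)| \leq C t_0(1+\|h_0\|_2^2)$ for
  $t_0 \leq 1$. Consequently $f(a^n)\to f(a)$ in
  $L^1((0,T)\times\Omega)$ along this subsequence. So $a$ is a mild
  solution, and it inherits \eqref{eq:pointwise} and
  \eqref{eq:restart}.

  \medskip\noindent\textbf{Large times.}
  Let $a_0\in X_2$ and $\|h_0\|_1\leq\epsilon\leq1$. Lemma
  \ref{lem:L1} and \eqref{eq:restart} give
  $\|h(t)\|_\infty\leq C\|h_0\|_1$ for $1\leq t\leq2$. Since
  $\bar h(t)\in S$ and $|f(a)-Lh|\leq C|h|^2$, Lemma \ref{lem:gap}
  shows that
  \begin{equation}
    \label{eq:energy}
    \frac12\frac{\mathrm d}{\mathrm dt}\|h\|_*^2
    \leq \big(-\lambda + C\|h\|_\infty\big)\|h\|_*^2
    \qquad\text{for $t\geq1$.}
  \end{equation}
  Suppose that $\|h(t)\|_* \leq \|h(1)\|_*$ on $[1,n]$ for some
  integer $n\geq1$; this is trivial for $n=1$. By \eqref{eq:restart},
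  $\|h(t)\|_\infty\leq C\epsilon$ on $[1,n+1]$, with $C$ independent
  of $n$. If $\epsilon$ is small, \eqref{eq:energy} shows that
  $\|h\|_*$ decays at rate $\lambda/2$ on $[1,n+1]$. By induction it
  does so on $[1,\infty)$. Then \eqref{eq:restart} gives
  $\int_1^\infty\|h\|_\infty\d t\leq C$, and \eqref{eq:energy}
  improves to $\|h(t)\|_*\leq Ce^{-\lambda t}\|h_0\|_1$. One more use
  of \eqref{eq:restart} proves \eqref{eq:late}.

  \medskip\noindent\textbf{The $L^p$ estimate.}
  For $t\geq1$, \eqref{eq:Lp} follows from \eqref{eq:late}. For
  $t\leq1$ it follows from \eqref{eq:pointwise}, because
  $\|\omega(t)\|_p\leq\|h_0\|_p$ and
  $t\|\omega(t)\|_\infty\leq C\|h_0\|_{p_*}$ by \eqref{eq:smoothing}.
  For $p=1$ we may use Lemma \ref{lem:L1} instead.
\end{proof}

\section{Instability below the critical exponent}
\label{sec:instability}

We prove Theorem \ref{thm:unstable} in two steps. The first is valid
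for every quadratic system: if $p<d/2$, any amplification of the $L^p$
norm by a one-dimensional system can be reproduced with arbitrarily
small perturbations. The second shows that for \eqref{eq:five} the
amplification is unbounded.

\subsection{Reduction to one dimension}

Let $q$ be the part of the polynomial $f$ which is homogeneous of
degree two. We consider the system
\begin{equation}
  \label{eq:limit}
  \partial_s V_i = d_i\,\partial_y^2 V_i + q_i(V),
  \qquad 0<s\leq1,\quad y\in\T := \R/2\Lambda\mathbb Z,
\end{equation}
on a circle of arbitrary length $2\Lambda$.

\begin{prp}
  \label{prp:transfer}
  Assume Hypotheses \ref{hyp:domain}--\ref{hyp:balance}, and let
  $1<p<d/2$. Let $V_0\not\equiv0$ be smooth and nonnegative on $\T$.
  Then \eqref{eq:limit} has a unique bounded solution with initial
  condition $V_0$, and it is nonnegative and smooth.

  Moreover, let $s\in(0,1]$ and $\theta>0$, and let $b_0\in X_\infty$
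  have components bounded away from zero. For all large $\ell$ there
  is a positive $a_0^\ell\in X_\infty$, with $a_0^\ell-b_0$ smooth and
  of mean zero, whose solution satisfies
  \begin{equation*}
    \|a_0^\ell-b_0\|_p\leq\theta,
    \qquad
    \|a^\ell(s/\ell^2)\|_p \geq c\,\theta\,
    \frac{\|V(s)\|_{L^p(\T)}}{\|V_0\|_{L^p(\T)}},
  \end{equation*}
  where $c>0$ depends only on $d$.
\end{prp}

\begin{proof}
  We may assume $0\in\Omega$. Let $B_\rho$ be the ball of radius
  $\rho$ about $0$, and take a smooth $0\leq\chi\leq1$ which equals
  $1$ on $B_1$ and is supported in $B_2$. Write $[\,\cdot\,]_p$ for
  the $L^p$ norm on $\T$ with respect to normalised measure. Define
  $\rho=\rho(\ell)$ by
  \begin{equation*}
    \ell^2\rho^{d/p}\,[V_0]_p = c'\theta,
  \end{equation*}
  with $c'=c'(d)$ to be chosen. Then $\rho\to0$ as $\ell\to\infty$,
  and \emph{since $p<d/2$} we have $\ell\rho\to\infty$. Set
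  \begin{equation*}
    v^\ell(x) := \ell^2 V_0(\ell x_1)\chi(x/\rho),
    \qquad
    a_0^\ell := b_0 + v^\ell - \overline{v^\ell}.
  \end{equation*}
  For large $\ell$ the ball $B_\rho$ contains many periods of
  $V_0(\ell x_1)$, so
  $\|v^\ell\|_p\leq C(d)\,\ell^2\rho^{d/p}[V_0]_p$. We choose $c'$ so
  that this is at most $\theta/2$, and then
  $\|a_0^\ell-b_0\|_p\leq\theta$. As $p>1$, we have
  $\overline{v^\ell}=O(\ell^2\rho^d)\to0$, so $a_0^\ell$ is positive
  for large $\ell$.

  We have $\|a_0^\ell\|_\infty=O(\ell^2)$. Proposition
  \ref{prp:pointwise} therefore shows that $a^\ell=O(\ell^2)$
  uniformly on $[0,\ell^{-2}]\times\Omega$. Take any points
  $x^\ell\in B_{\rho/2}$ with $\ell x_1^\ell\in2\Lambda\mathbb Z$, and
  put
  \begin{equation*}
    V^\ell(s',y) := \ell^{-2}a^\ell(s'/\ell^2,\ x^\ell+y/\ell),
    \qquad 0\leq s'\leq1,\quad y\in B_{\ell\rho/2}.
  \end{equation*}
  These functions are uniformly bounded and satisfy
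  \begin{equation*}
    \partial_{s'} V_i^\ell = d_i\Delta V_i^\ell + q_i(V^\ell)+O(\ell^{-2}),
    \qquad V^\ell(0,y)=V_0(y_1)+O(\ell^{-2}).
  \end{equation*}
  By interior parabolic estimates, a subsequence converges locally
  uniformly on $(0,1]\times\R^d$. The limit is a bounded nonnegative
  distributional solution of
  $\partial_{s'}V_i=d_i\Delta V_i+q_i(V)$ with initial condition
  $V_0(y_1)$. Such a solution satisfies Duhamel's formula, so it is
  smooth, and it is unique by Gronwall's inequality. By uniqueness it
  depends only on $y_1$ and is $2\Lambda$-periodic. This proves the
  first assertion.

  The limit does not depend on the subsequence or on the points
  $x^\ell$. Hence
  \begin{equation*}
    \sup_{x\in B_{\rho/4}}
    \big|\ell^{-2}a^\ell(s/\ell^2,x)-V(s,\ell x_1)\big| \to 0 .
  \end{equation*}
  Integrating over $B_{\rho/4}$, we get
  $\|a^\ell(s/\ell^2)\|_p\geq c''(d)\,\ell^2\rho^{d/p}[V(s)]_p$ for
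  large $\ell$, which is the required bound.
\end{proof}

\subsection{Amplification in one dimension}

For the reactions \eqref{eq:five}, write $V=(u,v,w,E,F)$. The system
\eqref{eq:limit} is then
\begin{equation}
  \label{eq:1d}
  \left.
  \begin{aligned}
    u_s &= u_{yy} - uv + E(w-u),
    \\
    v_s &= v_{yy} - uv + F(w-v),
    \\
    w_s &= \delta w_{yy} + uv - E(w-u) - F(w-v),
    \\
    E_s &= E_{yy}, \qquad F_s = F_{yy}.
  \end{aligned}
  \quad\right\}
\end{equation}

The following picture motivates the construction. The catalysts $E$
and $F$ turn the slow species $w$ into $u$ on the right of the origin,
and into $v$ on its left. These two fast species meet at the origin,
where they deposit $w$ again in a layer which is thinner by a factor
$\sqrt\delta$. The catalysts are arranged so that the process repeats
itself on ever smaller scales. Each cycle keeps a fraction of the mass
which does not depend on $\delta$, so for small $\delta$ the
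compression prevails. The catalysts have to be very large, but the
other species can be taken larger still.

\begin{prp}
  \label{prp:amplify}
  For every $p_0>1$ there is $\delta_0>0$ with the following property.
  If $0<\delta\leq\delta_0$, $p_0\leq p<\infty$ and $M>0$, then there
  are $\Lambda$, a smooth nonnegative $V_0\not\equiv 0$ and
  $s_0\in(0,1)$ such that the solution of \eqref{eq:1d} satisfies
  $\|V(s_0)\|_{L^p(\T)}\geq M\|V_0\|_{L^p(\T)}$.
\end{prp}

\begin{proof}
  Fix a smooth even function $0\leq\zeta\leq1$, equal to $1$ on
  $[-1,1]$ and supported in $(-2,2)$. Let $0<\tau_0<1$ and
  $s_0:=1-\tau_0$, and write
  \begin{equation*}
    \nu := \frac1{16}\Big(1-\frac1{p_0}\Big),
    \qquad \tau := 1-s,
    \qquad \eta := \frac{y}{\sqrt\tau}.
  \end{equation*}
  The parameters will be chosen in the order $\delta$, $\tau_0$,
  $\Lambda$, and finally an amplitude $N\geq1$.

  \medskip\noindent\textbf{Step 1: the catalysts.}
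  The function
  \begin{equation*}
    \Psi(y) := \int_0^\infty \xi\, e^{\xi y-\xi^2}\d\xi
  \end{equation*}
  is positive and strictly increasing. By Tonelli's theorem, its heat
  flow on $\R$ at time $s<1$ is
  \begin{equation*}
    \int_0^\infty \xi\, e^{\xi y-\xi^2\tau}\d\xi = \tau^{-1}\Psi(\eta).
  \end{equation*}
  Let $c_0:=\nu/(2\Psi(3))$ and
  $c_1:=\frac12c_0(\Psi(1)-\Psi(-1))>0$. For $|y|\leq\Lambda$, where
  $\Lambda>3$, we take
  \begin{equation*}
    E(0,y) := c_0\Psi(y)\zeta(2y/\Lambda),
    \qquad F(0,y):=E(0,-y),
  \end{equation*}
  and extend these functions periodically. On $\R$, $E(0,y)$ is at
  most $c_0\Psi(|y|)\leq c_0(\Psi(y)+\Psi(-y))$, and it equals
  $c_0\Psi(y)$ for $|y|\leq\Lambda/2$. Hence
  $E\to c_0\tau^{-1}\Psi(\eta)$ locally uniformly on $[0,1)\times\R$
  as $\Lambda\to\infty$. Given $\tau_0$, we can therefore fix
  $\Lambda$ so that, for $0\leq s\leq s_0$,
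  \begin{equation}
    \label{eq:catalysts}
    E\leq\frac\nu\tau \quad\text{for $0\leq\eta\leq3$,}
    \qquad
    E-F\geq\frac{c_1}\tau \quad\text{for $1\leq\eta\leq2$.}
  \end{equation}
  The function $E-F$ is odd and periodic, so it vanishes at $y=0$ and
  $y=\Lambda$. By the maximum principle,
  \begin{equation}
    \label{eq:order}
    E\geq F \qquad\text{for $0\leq y\leq\Lambda$.}
  \end{equation}

  \medskip\noindent\textbf{Step 2: segregation.}
  We complete the initial condition by $u(0)=v(0)=0$ and
  $w(0)=N\zeta$ on $[-\Lambda,\Lambda]$. A smooth nonnegative solution
  exists on $[0,1]$ by Proposition \ref{prp:transfer}. By uniqueness,
  $v(s,y)=u(s,-y)$ and $w$ is even. Below, $C'$ denotes constants
  which may depend on all the parameters except $N$.

  Adding the first three equations gives
  $\frac{\mathrm d}{\mathrm ds}\int_\T(u+v+w)=-\int_\T uv$. Thus
  $\int_0^1\!\int_\T uv\leq4N$, and
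  \begin{equation}
    \label{eq:min}
    \int_0^1\!\!\int_\T\min\{u,v\}\leq C'\sqrt N .
  \end{equation}
  The function $v-u$ vanishes for $s=0$, for $y=0$ and for
  $y=\Lambda$. By \eqref{eq:order}, on $[0,\Lambda]$ it satisfies
  \begin{equation*}
    (v-u)_s-(v-u)_{yy} = -(E-F)w+Eu-Fv\leq Eu.
  \end{equation*}
  Where $v>u$, the right hand side equals $E\min\{u,v\}$. Kato's
  inequality and \eqref{eq:min} then give
  $\int_0^\Lambda(v-u)_+\d y\leq C'\sqrt N$ at each time. Since
  $v=\min\{u,v\}+(v-u)_+$, we conclude that
  \begin{equation}
    \label{eq:segregation}
    \int_0^1\!\!\int_0^\Lambda v\leq C'\sqrt N .
  \end{equation}

  \medskip\noindent\textbf{Step 3: test functions.}
  For $y\geq0$ and $0<\delta\leq1$ define
  \begin{align*}
    \varphi &:= \tfrac12\delta^{-\nu}\tau^{-4\nu}G_1(\eta),
    & G_1(\eta)&:=(1-\eta/3)_+^3,
    \\
    \psi &:= \tau^{-4\nu}G_2(\eta),
    & G_2(\eta)&:=(\delta+\eta^2)^{-\nu}\zeta(\eta).
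  \end{align*}
  These functions are nonnegative, of class $\mathcal C^2$, and
  supported in $\eta\leq3$. At $y=0$ they satisfy $\psi=2\varphi$ and
  $\psi_y=0$. We claim that if $\delta$ is small, depending only on
  $p_0$, then on $[0,s_0]\times[0,\Lambda]$
  \begin{align}
    \label{eq:test1}
    \varphi_s+\varphi_{yy}-E\varphi&\geq0,
    \\
    \label{eq:test2}
    \psi_s+\delta\psi_{yy}-E\psi+(E-F)\varphi&\geq0.
  \end{align}

  By \eqref{eq:catalysts}, the left hand side of \eqref{eq:test1} is
  at least
  $\frac12\delta^{-\nu}\tau^{-4\nu-1}(G_1''+\frac\eta2G_1'+3\nu G_1)$.
  This is nonnegative, because for $0\leq\eta\leq3$
  \begin{equation*}
    G_1''+\frac\eta2G_1'
    =\Big(1-\frac\eta3\Big)\Big(\frac23-\frac\eta2\Big(1-\frac\eta3\Big)\Big),
    \qquad
    \frac\eta2\Big(1-\frac\eta3\Big)\leq\frac38 .
  \end{equation*}

  For \eqref{eq:test2}, note that $G:=(\delta+\eta^2)^{-\nu}$
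  satisfies $\frac\eta2G'\geq-\nu G$ and $\delta G''\geq-2\nu G$. The
  derivatives of $\zeta$ contribute only on $[1,2]$, where $G\leq1$
  and $|G'|\leq1$. So there is $C_\zeta>0$, depending only on $\zeta$,
  such that
  \begin{equation*}
    \delta G_2''+\frac\eta2G_2'+3\nu G_2\geq-C_\zeta\mathbf 1_{[1,2]}(\eta).
  \end{equation*}
  Also $G_1\geq1/27$ on $[1,2]$. By \eqref{eq:catalysts} and
  \eqref{eq:order}, the left hand side of \eqref{eq:test2} is at least
  \begin{equation*}
    \tau^{-4\nu-1}\Big(\frac{c_1}{54}\,\delta^{-\nu}-C_\zeta\Big)
    \mathbf 1_{[1,2]}(\eta).
  \end{equation*}
  The claim follows for
  $\delta\leq\delta_0:=\min\{1,(c_1/(54C_\zeta))^{1/\nu}\}$.

  \medskip\noindent\textbf{Step 4: an almost monotone quantity.}
  The term $uv$ is absent from the equations
  \begin{equation}
    \label{eq:combinations}
    \begin{aligned}
      (u-v)_s&=(u-v)_{yy}+E(w-u)-F(w-v),
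      \\
      (v+w)_s&=v_{yy}+\delta w_{yy}-E(w-u).
    \end{aligned}
  \end{equation}
  We use them to differentiate
  \begin{equation*}
    J(s):=\int_0^\Lambda\big(\varphi\,(u-v)+\psi\,(v+w)\big)\d y .
  \end{equation*}
  At $y=0$, symmetry gives $u=v$, $u_y=-v_y$ and $w_y=0$. When we
  integrate by parts twice, the boundary terms therefore add up to
  $(2\varphi-\psi)v_y+\psi_y(v+\delta w)$ evaluated at $y=0$, which is
  zero. Consequently
  \begin{align*}
    J'(s)
    ={}&\int_0^\Lambda u\,\big(\varphi_s+\varphi_{yy}-E\varphi+E\psi\big)\d y
    \\
    &+\int_0^\Lambda w\,\big(\psi_s+\delta\psi_{yy}-E\psi+(E-F)\varphi\big)\d y
    \\
    &+\int_0^\Lambda v\,\big(\psi_s+\psi_{yy}-\varphi_s-\varphi_{yy}+F\varphi\big)\d y .
  \end{align*}
  The first two integrals are nonnegative by \eqref{eq:test1} and
  \eqref{eq:test2}. The coefficient of $v$ in the third is bounded on
  $[0,s_0]$ independently of $N$. Moreover,
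  $J(0)\geq N\int_0^1(\delta+y^2)^{-\nu}\d y\geq N/2$. By
  \eqref{eq:segregation},
  \begin{equation*}
    J(s_0)\geq N/2-C'\sqrt N\geq N/4
  \end{equation*}
  for large $N$.

  On the other hand, at time $s_0$ both $\varphi$ and $\psi$ are
  bounded by $\delta^{-\nu}\tau_0^{-4\nu}$ and supported in
  $[0,3\sqrt{\tau_0}]$. Since $\frac12(1-\frac1p)\geq8\nu$, H\"older's
  inequality gives
  \begin{equation*}
    J(s_0)\leq6\,\delta^{-\nu}\tau_0^{4\nu}\|V(s_0)\|_{L^p(\T)}.
  \end{equation*}
  Finally, $\|V_0\|_{L^p(\T)}\leq4N+C'\leq5N$ for large $N$. We obtain
  \begin{equation*}
    \frac{\|V(s_0)\|_{L^p(\T)}}{\|V_0\|_{L^p(\T)}}
    \geq\frac{\delta^\nu}{120}\,\tau_0^{-4\nu},
  \end{equation*}
  which exceeds $M$ if $\tau_0$ was chosen small enough.
\end{proof}

\subsection{Proof of the instability theorem}

\begin{proof}[Proof of Theorem \ref{thm:unstable}]
  Take $\delta_0$ from Proposition \ref{prp:amplify}. Let $n\geq1$,
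  and let $b_0\in X_\infty$ have components bounded away from zero. We
  apply Proposition \ref{prp:amplify} with $M>n^2/c$, and then
  Proposition \ref{prp:transfer} with $\theta=1/n$. This gives a
  positive $a_0\in X_\infty$, with $a_0-b_0$ smooth and of mean zero,
  and a time $0<t_n\leq1/n$ such that
  \begin{equation}
    \label{eq:inflation}
    \|a_0-b_0\|_p\leq1/n,\qquad\|a(t_n)\|_p>n .
  \end{equation}
  The choice $b_0=a_\infty$ proves the first assertion.

  For the second, the solution $a$ in \eqref{eq:inflation} is bounded
  on $[0,t_n]$, and $\|\cdot\|_p$ is lower semicontinuous on $L^1$. By
  Lemma \ref{lem:L1}, $a_0$ has an open neighbourhood in $X_p$ such
  that every mild solution $\tilde a$ which starts in it, and is
  defined at time $t_n$, satisfies $\|\tilde a(t_n)\|_p>n$. Let $O_n$
  be the union of these neighbourhoods over all $b_0$.

  The admissible $b_0$ are dense in $X_p$, since any $\tilde a_0\in X_p$
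  is the limit of
  $(1-\theta)e^{\theta\Delta}\tilde a_0+\theta a_\infty$ as
  $\theta\to0$. By \eqref{eq:inflation}, the open set
  $\bigcup_{n\geq m}O_n$ is dense in $X_p$ for each $m$. As $X_p$ is
  complete, Baire's theorem shows that
  $\bigcap_m\bigcup_{n\geq m}O_n$ is a dense $G_\delta$ set. Every
  mild solution starting in this set is unbounded in $L^p$ along a
  sequence of times which tends to $0$.
\end{proof}

\begin{rem}
  \label{rem:mass}
  The network \eqref{eq:five} has no conserved total mass, but this
  plays no role. Replace its first reaction by
  \begin{equation*}
    A_1+A_2\rightleftharpoons A_3+A_6,
    \qquad
    2A_6\rightleftharpoons A_7,
  \end{equation*}
  with all rate constants and $d_6,d_7$ equal to $1$. The new system
  has the detailed balance equilibrium $(1,\dots,1)$ and conserves
  $\int_\Omega(a_1+\dots+a_6+2a_7)$. Theorem \ref{thm:unstable} holds
  for it too, as we now check.

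  In \eqref{eq:1d} the term $uv$ becomes $uv-wV_6$, and
  \begin{equation*}
    \partial_sV_6=\partial_y^2V_6+uv-wV_6-2V_6^2,
    \qquad
    \partial_sV_7=\partial_y^2V_7+V_6^2 .
  \end{equation*}
  We take $V_6(0)=V_7(0)=0$. The symmetry and the equations
  \eqref{eq:combinations} are unchanged, so only \eqref{eq:min} has to
  be revisited. The sum $z:=u+v+w+V_6$ satisfies
  \begin{equation*}
    z_s=(u+v+\delta w+V_6)_{yy}-2V_6^2 .
  \end{equation*}
  Hence $\int_\T V_6(1)+2\int_0^1\!\int_\T V_6^2\leq4N$, and the proof
  of \eqref{eq:duality} gives $\|w\|_{L^2((0,1)\times\T)}\leq C'N$.
  Integrating the equation for $V_6$, we find
  \begin{equation*}
    \int_0^1\!\!\int_\T uv\leq4N+\int_0^1\!\!\int_\T wV_6\leq C'N^{3/2}.
  \end{equation*}
  So \eqref{eq:min} and \eqref{eq:segregation} hold with $N^{3/4}$ in
  place of $\sqrt N$, which is enough for Step 4.
\end{rem}

\end{document}
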